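# The sharp discrepancy bound for zeros of polynomials orthogonal over a convex domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q_n$ be the polynomials orthonormal over a bounded convex domain $G$ with respect to a weight $h\ge c\operatorname{dist}(\cdot,\partial G)^m$. Andrievskii, Pritsker and Varga proved that the balayage of the zeros of $Q_n$ differs from the equilibrium measure by $O(\sqrt{\log n/n})$ in discrepancy. We improve this to $O(\log^2 n/n)$ under the same hypotheses, and show that this order is optimal for every convex domain and every $m>0$. For area measure we show that the exact order is $1/n$ on every convex domain other than a disc.

## 1. Introduction

Let $G\subset\mathbb C$ be a bounded convex domain. Put $L=\partial G$, $\Omega=\mathbb C\setminus\overline G$ and $d(z)=\operatorname{dist}(z,L)$. Let $\Phi:\Omega\to\{|w|>1\}$ be the conformal map with $\Phi(\infty)=\infty$ and $\Phi'(\infty)>0$. Let $\Psi=\Phi^{-1}$, and let $\mu$ be the equilibrium measure of $\overline G$.

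For a polynomial $Q$ with zeros $z_1,\dots,z_n\in\overline G$, define
$$\tau_Q=\frac1n\sum_{j=1}^n\omega(z_j,\cdot,G),$$
where $\omega$ is harmonic measure (a point mass if $z_j\in L$). The discrepancy of a signed measure $\sigma$ on $L$ is $D[\sigma]=\sup_J|\sigma(J)|$, the supremum being over subarcs of $L$.

A *weight* is a positive integrable function $h$ on $G$. Let $Q_n=\lambda_nz^n+\cdots$, $\lambda_n>0$, be the orthonormal polynomials for $h\,dA$. Their zeros lie in $\overline G$, and we set
$$D_n=D[\tau_{Q_n}-\mu].$$

### Previous results

Andrievskii, Pritsker and Varga [2, Theorem 1] proved that $D_n\le C\sqrt{\log n/n}$ whenever
$$h(z)\ge c\,d(z)^m\quad(z\in G)\qquad\text{for some }c,m>0.\tag{1}$$
To my knowledge this has remained the best bound for general convex domains, even for $h\equiv1$. It is deduced from an Erdős–Turán inequality [2, Theorem 2] whose square root is sharp.

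Finer information, in the form of strong asymptotics of $Q_n$, is known under additional regularity. For smooth boundaries and Hölder weights see Suetin [13] and the recent work of Hübner [7]. For piecewise analytic boundaries and $h\equiv1$ see Stylianopoulos [12] and Beckermann–Stylianopoulos [3]. These results cover neither general convex domains nor the class (1).

### New results

Put
$$\beta=\frac{2\operatorname{area}G}{\pi(\operatorname{diam}G)^2}\in(0,\tfrac12],$$
and let $\|\cdot\|_{\overline G}$ denote the maximum norm on $\overline G$.

**Theorem 1.** *If $h$ satisfies (1), then*
$$D_n\le C\,\frac{\log^2n}{n}\qquad(n\ge2).$$
*More generally, let $\rho$ be any probability measure on $\overline G$. Let $Q$ be a polynomial of degree $n\ge1$ that has norm one in $L^2(\rho)$ and is orthogonal to all polynomials of lower degree. Then*
$$D[\tau_Q-\mu]\le\frac{8+\log(2n+3)\,\log\big(4(2n+1)^2\|Q\|_{\overline G}\big)}{\beta^2\,n}.\tag{2}$$

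This order is attained in every convex domain, by an explicit bounded weight and along the full sequence of degrees.

**Theorem 2.** *Let a line cut $G$ into two nonempty open parts $G_0$ and $G_1$, and let $m>0$. Suppose that $h\asymp1$ on $G_0$ and $h\asymp d^m$ on $G_1$. Then*
$$\liminf_{n\to\infty}\frac{nD_n}{\log^2n}\ge\frac{\min(m,1/2)^2}{200\pi^2}.$$

For regular weights the logarithms disappear, with no assumption on $G$ beyond convexity.

**Theorem 3.** *Let $h$ be positive and Hölder continuous of exponent greater than $1/2$ on $\overline G$. Then $D_n\le C/n$. Moreover $\liminf nD_n>0$, unless $(h\circ\Psi)|\Psi'|^2$ is constant a.e. on the unit circle. For $h\equiv1$, we have $D_n\asymp1/n$ as $n\to\infty$ unless $G$ is a disc.*

### Method and credits

The proof in [2] bounds $|Q_n|$ in $\Omega$ only from above. We add a lower bound, obtained from an identity of Saff [10] (see also [11]). The principle that two-sided bounds give much smaller discrepancy goes back to Blatt [4] and Totik [14], and for quasiconformal curves to Andrievskii–Blatt [1].

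We prove the discrepancy inequality we need directly, using C. Neumann's double layer operator and a Berry–Esseen smoothing argument. Estimates for this operator in terms of area and diameter appear in Delyon–Delyon [5]. The proof of Theorem 3 uses a pseudoanalytic extension in the spirit of Dyn'kin [6].

## 2. Standard facts

All statements are invariant under similarities. We therefore assume that $0\in G$ and $\Psi(w)=w+O(1)$ at infinity. Positive constants $c,C$ may depend on $G$ and $h$, but never on $n$. We write $\|\cdot\|$ for the unweighted norm of $L^2(G,dA)$.

For $|w|=r>1$, $\zeta\in\overline G$ and $z\in\Omega$, the growth theorem and Koebe's one-quarter theorem give
$$\frac{(r-1)^2}{r}\le|\Psi(w)-\zeta|\le\frac{(r+1)^2}{r},\qquad \frac14\le\frac{|\Phi'(z)|\,d(z)}{|\Phi(z)|-1}\le4.\tag{3}$$
In particular $\operatorname{diam}G\le4$. We also use the Bernstein–Walsh inequality $|p|\le|\Phi|^{\deg p}\|p\|_{\overline G}$ in $\Omega$.

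The level curves $\{|\Phi|=r\}$ are convex. Equivalently, $\kappa(w)=1+w\Psi''(w)/\Psi'(w)$ has positive real part [9, p. 47]. By the Herglotz formula, $\log\Psi'(w)=2\int\log(1-\xi/w)\,d\nu(\xi)$ for a probability measure $\nu$ on the unit circle, and the Laurent coefficients of $\kappa$ have modulus at most $2$. Hence, for $|w|=r>1$,
$$(1-1/r)^2\le|\Psi'(w)|\le4,\qquad|\arg\Psi'(w)|\le\pi,\tag{4}$$
$$|\kappa(w)|\le\frac{r+1}{r-1},\qquad\frac1{2\pi}\int_0^{2\pi}|\kappa(re^{i\theta})|^2d\theta\le1+\frac4{r^2-1}.\tag{5}$$

The Faber polynomial $F_j$, $j\ge1$, is the polynomial part of $\Phi^j$. It satisfies
$$|F_j(\Psi(w))-w^j|\le1\quad(|w|\ge1),\qquad\|F_j\|_{\overline G}\le2,\qquad\|F_j'\|^2\le\pi j.\tag{6}$$
The first two bounds are from Kővari–Pommerenke [8]. The third is the area theorem.

Finally, let $\gamma$ be the Minkowski functional of $G$. It is Lipschitz and positively homogeneous, $L=\{\gamma=1\}$, and $d(z)\asymp|\gamma(z)-1|$. Radial projection of $L$ onto the unit circle is bi-Lipschitz.

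## 3. Discrepancy and the conjugate potential

For a probability measure $\tau$ on $L$ put
$$f_\tau(w)=\int\log\frac{\Psi(w)-\zeta}{w}\,d\tau(\zeta),\qquad|w|>1,$$
using the branch that vanishes at $\infty$. Then $f_\mu=0$. Harmonic measure reproduces harmonic functions, so for $Q=\lambda z^n+\cdots$ with zeros in $\overline G$,
$$nf_{\tau_Q}(w)=\log\frac{Q(\Psi(w))}{\lambda w^n}.\tag{7}$$

**Proposition 4.** *Let $M=\sup_{|w|>1}|\operatorname{Im}f_\tau|$ and, for $\delta>0$, let $M_\delta=\max_{|w|=1+\delta}|\operatorname{Im}f_\tau|$. Then*
$$\frac M\pi\le D[\tau-\mu]\le\frac M{\beta^2},\qquad M\le2M_\delta+4\delta.$$

**Proof.** *Step 1: a double layer potential.* The measure $\sigma=\tau-\mu$ has mass zero. So $\sigma=dS$ for a function $S$ of bounded variation on the positively oriented curve $L$. Write $\operatorname{osc}$ for essential supremum minus essential infimum with respect to arclength $ds$. Since $S$ has one-sided limits everywhere, $D[\sigma]=\operatorname{osc}S$.

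Let $\mathbf n_\zeta$ be the outer unit normal, and put
$$k(z,\zeta)=\frac{\langle\zeta-z,\mathbf n_\zeta\rangle}{\pi|\zeta-z|^2},\qquad\text{so that}\qquad d_\zeta\arg(\zeta-z)=\pi k(z,\zeta)\,ds(\zeta).$$
Integration by parts gives, for $z\in\Omega$,
$$V(z):=\operatorname{Im}f_\tau(\Phi(z))=\int\arg(\zeta-z)\,d\sigma(\zeta)=-\pi\int_LS(\zeta)k(z,\zeta)\,ds(\zeta).$$
By convexity, $\arg(\zeta-z)$ increases on one arc of $L$ and decreases on the complementary arc, each time by the same amount, which is less than $\pi$. Thus $\int k\,ds=0$ and $\int|k|\,ds\le2$. Subtracting from $S$ the midpoint of its essential range, we get $M\le\pi\operatorname{osc}S$. This is the first inequality.

If $z_0\in L$ is not a corner, then $k(z_0,\cdot)\ge0$ and $\int k(z_0,\zeta)\,ds=1$. There are only countably many corners. So $k$ defines a positive operator $K$ on $L^\infty(ds)$ with $K1=1$, and $K$ does not increase oscillation.

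Suppose in addition that $S$ is continuous at $z_0$. As $z\to z_0$ in $\Omega$,
$$V(z)=-\pi\int(S(\zeta)-S(z_0))k(z,\zeta)\,ds\ \longrightarrow\ \pi(S-KS)(z_0).$$
Indeed, a short arc around $z_0$ contributes uniformly little, and the kernel converges uniformly on the rest of $L$. Therefore
$$\operatorname{osc}(S-KS)\le2M/\pi.\tag{8}$$

*Step 2: inverting $I-K$.* For $z\in\overline G$ we have
$$k(z,\zeta)\ge k_0(z,\zeta):=\frac{\langle\zeta-z,\mathbf n_\zeta\rangle}{\pi(\operatorname{diam}G)^2}\ge0.$$
Let $g$ be the centroid of $G$. The divergence theorem gives
$$\int_Lk_0(z,\zeta)\,ds(\zeta)=\beta,\qquad\int_L\zeta\,k_0(z,\zeta)\,ds(\zeta)=\beta\,\frac{3g-z}2.$$
Since $k_0$ is affine in its first variable, the kernel of $K^2$ is at least $\beta k_0(\frac{3g-z}2,\zeta)$. Hence the kernel of $\beta K+2K^2$ is at least
$$\beta k_0(z,\zeta)+2\beta k_0\big(\tfrac{3g-z}2,\zeta\big)=3\beta k_0(g,\zeta).$$
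This minorant is independent of $z$ and has integral $3\beta^2$. Subtracting it, we obtain
$$\operatorname{osc}(\beta KS+2K^2S)\le(\beta+2-3\beta^2)\operatorname{osc}S.$$
Now use the identity
$$(\beta+2)S=(\beta K+2K^2)S+(\beta+2)(S-KS)+2K(S-KS).$$
Together with (8) it gives
$$3\beta^2\operatorname{osc}S\le(\beta+4)\operatorname{osc}(S-KS)\le9M/\pi\le3M.$$
This is the second inequality.

*Step 3: smoothing.* The function $v(x,y)=\operatorname{Im}f_\tau(e^{y+ix})$ is bounded and harmonic for $y>0$. The level curves are convex and enclose $\overline G$, so $\arg(\Psi(e^{y+ix})-\zeta)$ increases with $x$ for each $\zeta\in L$. Hence $\partial_xv\ge-1$.

Put $y_0=\log(1+\delta)$ and $b=(1+\sqrt2)y_0$. The half-plane Poisson kernel at height $y_0$ is even and has mass $3/4$ on $[-b,b]$. For $|t|\le b$ we have
$$v(x+b+t,y)\ge v(x,y)-b-t,\qquad v(x-b+t,y)\le v(x,y)+b-t.$$
By the maximum principle and the Poisson formula,
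$$M_\delta\ge\pm v(x\pm b,y+y_0)\ge\tfrac34\big(\pm v(x,y)-b\big)-\tfrac14M.$$
Taking suprema gives $M\le2M_\delta+\frac32b\le2M_\delta+4\delta$. ∎

We shall combine Proposition 4 with the conjugate Poisson formula. If $\phi$ is holomorphic on $|w|\ge r$, $\phi(\infty)=0$ and $0<s<1$, then
$$\operatorname{Im}\phi\Big(\frac rse^{ix}\Big)=\frac1\pi\int_0^\pi q_s(\theta)\operatorname{Re}\big[\phi(re^{i(x+\theta)})-\phi(re^{i(x-\theta)})\big]d\theta,\tag{9}$$
where $q_s(\theta)=\partial_\theta\log|1-se^{i\theta}|\ge0$. Note that $\int_0^\pi q_s=\log\frac{1+s}{1-s}$.

## 4. Proof of Theorem 1

For $z\in\Omega$, convexity provides a unimodular number $\xi_z$ such that
$$\operatorname{Re}\big(\overline{\xi_z}(z-\zeta)\big)\ge d(z)\qquad(\zeta\in\overline G).\tag{10}$$

**Lemma 5.** *Let $\rho$ be a finite positive measure on $\overline G$. Let $Q$ have degree $n$ and norm one in $L^2(\rho)$, and be orthogonal to all polynomials of lower degree. If $\deg p\le n$ and $|\Phi(z)|=r>1$, then*
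$$|p(z)|\le\Big(\frac{r+1}{r-1}\Big)^2\|p\|_{L^2(\rho)}\,|Q(z)|.$$

**Proof.** The expression $(Q(z)p(\zeta)-p(z)Q(\zeta))/(z-\zeta)$ is a polynomial in $\zeta$ of degree less than $n$. Its orthogonality to $Q$ is Saff's identity
$$p(z)\int\frac{|Q(\zeta)|^2}{z-\zeta}\,d\rho=Q(z)\int\frac{p(\zeta)\overline{Q(\zeta)}}{z-\zeta}\,d\rho.$$
Let $X=\int|Q(\zeta)|^2|z-\zeta|^{-2}d\rho$. By (10), the integral on the left has modulus at least $d(z)X$. The integral on the right has modulus at most $\|p\|_{L^2(\rho)}X^{1/2}$. Since $X^{-1/2}\le\max_{\zeta\in\overline G}|z-\zeta|$, the claim follows from (3). ∎

Taking $p=1$ shows that the zeros of $Q$ lie in $\overline G$.

*Proof of (2).* Take $p=F_n$ and $r=1+1/n$. By (6), $\|F_n\|_{L^2(\rho)}\le2$, and $|F_n(\Psi(w))|\ge r^n-1\ge r^n/2$ for $|w|=r$. Lemma 5 and the Bernstein–Walsh inequality give
$$\frac1{4(2n+1)^2}\le\Big|\frac{Q(\Psi(w))}{w^n}\Big|\le\|Q\|_{\overline G}\qquad(|w|=r).$$
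By (7) and the maximum principle,
$$\operatorname*{osc}_{|w|\ge1+1/n}\operatorname{Re}\big(nf_{\tau_Q}\big)\le\Lambda:=\log\big(4(2n+1)^2\|Q\|_{\overline G}\big).\tag{11}$$
Apply (9) with $s=(n+1)/(n+2)$. This gives $nM_{2/n}\le\pi^{-1}\Lambda\log(2n+3)$, and Proposition 4 yields (2).

*Weights satisfying (1).* We apply (2) to the probability measure proportional to $h\,dA$. It suffices to show that
$$\|Q_n\|_{\overline G}\le Cn^{m+2}.\tag{12}$$
A polynomial bound of this kind is also used in [2]. Here is a short proof.

Put $t=1/(9n^2)$ and $q(z)=Q_n(z/(1+t))$. On $\overline G/(1+t)$ we have $d\ge ct$. The sub-mean value inequality on discs of radius $ct/2$, together with (1), gives $\|q\|_{\overline G}^2\le Ct^{-m-2}$.

Points of $(1+t)\overline G\setminus\overline G$ satisfy $d\le4t<1/(2n^2)$, and hence $|\Phi|\le1+1/n$ by (3). The Bernstein–Walsh inequality now gives $\|Q_n\|_{\overline G}\le e\|q\|_{\overline G}$. This proves (12) and Theorem 1. ∎

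## 5. Proof of Theorem 2

The following growth estimate is also used in Section 6.

**Lemma 6.** *If $\deg p\le n$ and $|w|=1+\delta$ with $1/n\le\delta\le1$, then*
$$|p(\Psi(w))\Psi'(w)|\le C\sqrt{n/\delta}\;|w|^n\,\|p\|.$$

**Proof.** Let $P'=p$, and write $P(\Psi(w))=\sum_{j\le n+1}c_jw^j$. The involution $\iota(z)=z/\gamma(z)^2$ fixes $L$ and exchanges $\Omega$ with $G\setminus\{0\}$. It is locally bi-Lipschitz and homogeneous, so it has bounded dilatation.

Thus $P\circ\iota\circ\Psi$ has Dirichlet integral at most $C\|p\|^2$ on $|w|>1$, and it has the same boundary values as $P\circ\Psi$. Dirichlet's principle gives $\sum|j||c_j|^2\le C\|p\|^2$. By Cauchy–Schwarz,
$$|p(\Psi(w))\Psi'(w)|^2\le C\|p\|^2\sum_{j\le n+1}|j||w|^{2j-2}\le C\|p\|^2\Big(\frac{n|w|^{2n}}\delta+\frac1{\delta^2}\Big).$$
Since $1/\delta\le n$, the lemma follows. ∎

We will show that $|Q_n|$ differs by a power of $n$ on the two sides of the cutting line $\ell$. Formula (9) then supplies the second logarithm.

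*Geometry.* Place the origin on $\ell\cap G$. Rotate so that $\Psi(1)\in\ell$, and so that $\Psi(e^{i\theta})$ borders $G_1$ for small $\theta>0$ and $G_0$ for small $\theta<0$.

By (3), $|\Phi'|\le Cd^{-1/2}$ on bounded subsets of $\Omega$. Let $\zeta,\zeta'\in L$ and $t=|\zeta-\zeta'|$. Integrate $\Phi'$ radially from $\zeta$ to $(1+t)\zeta$, then along the shorter arc of $(1+t)L$ to $(1+t)\zeta'$, and then radially to $\zeta'$. This gives $|\Phi(\zeta)-\Phi(\zeta')|\le C|\zeta-\zeta'|^{1/2}$. Since radial projection is bi-Lipschitz on $L$, there is $\theta_0\in(0,\pi)$ such that
$$\operatorname{dist}(\Psi(e^{i\theta}),\ell)\ge c\theta^2\qquad(|\theta|\le\theta_0).$$

For large $n$ put
$$a=\min(m,\tfrac12),\qquad\epsilon=n^{-a/50},\qquad\delta=\epsilon^5,\qquad r=1+\delta,\qquad l=\lfloor1/\delta\rfloor.$$
Then $l=o(n)$ and $r^{2l}\le e^2$. Fix $w=re^{i\theta}$ with $\epsilon\le|\theta|\le\theta_0$, and let $z=\Psi(w)$. Call $G_1$ the *far part* if $\theta<0$, and $G_0$ the far part if $\theta>0$. By (4), $|z-\Psi(e^{i\theta})|\le4\delta$. So $z$ is at distance at least $c\epsilon^2$ from the far part.

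*A localizing polynomial.* Let $u(\zeta)=\overline{\xi_z}(z-\zeta)/30$. On $\overline G$ we have $\operatorname{Re}u\ge0$ by (10), and $|u|\le1/6$ by (3). Hence
$$|1-u+u^2|^2=\frac{|1+u^3|^2}{|1+u|^2}\le\frac{1+|u|^2/2}{1+|u|^2}\le1-\frac{|u|^2}4.$$
The polynomial $R=(1-u+u^2)^l$ has degree $2l$ and satisfies
$$R(z)=1,\qquad|R|\le1\ \text{ on }G,\qquad|R|\le e^{-c/\epsilon}\ \text{ on the far part}.$$
The last bound decays faster than any power of $n$.

*The case $\theta<0$.* Since $h\asymp1$ on $G_0$, estimate (12) gives $\|Q_nR\|\le C$. Lemma 6, applied in degree $n+2l$, yields
$$|Q_n(z)\Psi'(w)|\le Cn^{1/2}\delta^{-1/2}r^n.\tag{13}$$

*The case $\theta>0$.* Let $j=n-2l$ and $p=F_j'R$, so that $\deg p<n$. By (6) and Cauchy's estimate, $|F_j'|\le2/d$ in $G$. Splitting $G$ at $d=1/n$, we get
$$\int_G|F_j'|^2d^a\,dA\le\pi n^{1-a}+4\int_{G\cap\{d>1/n\}}d^{a-2}\,dA\le Cn^{1-a}.$$
On $G_1$ we have $h\le Cd^a$, and $G_0$ is the far part. Therefore $\int_G|p|^2h\,dA\le Cn^{1-a}$.

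Again by (6) and Cauchy's estimate, $|F_j'(z)\Psi'(w)-jw^{j-1}|\le1/\delta$. So $|p(z)\Psi'(w)|\ge cnr^n$, and Lemma 5 gives
$$|Q_n(z)\Psi'(w)|\ge c\,\delta^2n^{(1+a)/2}r^n.\tag{14}$$

*Conclusion.* Put $\phi=nf_{\tau_{Q_n}}+\log\Psi'$. Since $\delta^{5/2}n^{a/2}=n^{a/4}$, formulas (7), (13) and (14) give
$$\operatorname{Re}\big[\phi(re^{i\theta})-\phi(re^{-i\theta})\big]\ge\frac a4\log n-C\qquad(\epsilon\le\theta\le\theta_0).$$
For all other $\theta$ the left side is $O(\log n)$, by (4), (11) and (12).

Take $s=1-\epsilon$. The integral of $q_s$ over $[0,\epsilon]\cup[\theta_0,\pi]$ is $O(1)$, while its integral over $[\epsilon,\theta_0]$ is $\log(1/\epsilon)+O(1)$. By (9),
$$\operatorname{Im}\phi(r/s)\ge\frac{a^2}{200\pi}\log^2n-C\log n.$$
Since $|\arg\Psi'|\le\pi$, the first inequality of Proposition 4 completes the proof. ∎

## 6. Proof of Theorem 3

We may take the Hölder exponent $\alpha$ in $(1/2,1)$. By (4), $\log h\circ\Psi$ is $\alpha$-Hölder on the unit circle. The theorems of Privalov and Hardy–Littlewood therefore provide a Szegő function $B$ with the following properties. The function $\log B$ is bounded and holomorphic in $|w|>1$, real at $\infty$, and $\alpha$-Hölder up to the circle, and
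$$|B|^2\,(h\circ\Psi)=1\ \text{ on }|w|=1,\qquad|B'(w)|\le C(|w|-1)^{\alpha-1}.$$
Since $\alpha>1/2$, the function $B$ has finite Dirichlet integral.

**Proposition 7.** *There is $C_1\ge1$ such that, for $1/n\le\delta\le1$ and $|w|\ge1+\delta$,*
$$\left|\frac{Q_n(\Psi(w))}{\lambda_nw^n}\cdot\frac{B(\infty)\Psi'(w)}{B(w)}-1\right|\le\frac{C_1}{\sqrt{n\delta}}.\tag{15}$$

**Proof.** Put $N=n+1$ and $H=\Phi'/\Phi$. Differentiating $H(\Psi(w))=1/(w\Psi'(w))$ gives $H'=-H^2\,(\kappa\circ\Phi)$.

*Step 1: extending $\Phi$ into $G$.* Let $\mathcal A=\{1/2<\gamma<1\}$, and let $\eta\in(0,1)$ be a constant to be chosen. For $z=(1-t)\zeta\in\mathcal A$, with $\zeta\in L$, define
$$z^*=(1+\eta t)\zeta,\qquad w=\Phi(z^*),\qquad x=|w|-1,$$
$$Y(z)=\Phi(z^*)\exp\big(H(z^*)(z-z^*)\big).$$
The map $z\mapsto z^*$ is bi-Lipschitz, and $|w|\le R_0$ with $R_0$ independent of $\eta$. By (3),
$$|H(z^*)|\asymp\frac{\log|w|}{\eta t},\tag{16}$$
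with constants independent of $\eta$.

The vector $\overline{H(z^*)}$ is an outer normal at $z^*$ to a convex level curve, and this curve encloses the disc $\{|z|<d(0)\}$. So $\operatorname{Re}(z^*H(z^*))\ge d(0)|H(z^*)|$. Since $z-z^*=-\frac{1+\eta}{1+\eta t}\,tz^*$, we obtain
$$\log|Y|\le\log|w|-t\,d(0)|H(z^*)|\le(1-c/\eta)\log|w|.$$
Fix $\eta$ so small that $|Y|\le1/|w|$. By (16), $|H(z^*)(z-z^*)|\le Cx$. Thus $Y$ extends continuously to $L$, where it equals $\Phi$.

Almost everywhere in $\mathcal A$,
$$dY=Y\,\big(H(z^*)\,dz+H'(z^*)(z-z^*)\,dz^*\big).$$
Also $|H'(z^*)(z-z^*)|\le Cx|\kappa(w)||\Phi'(z^*)|$, and $x|\kappa(w)|\le C$ by (5). Hence
$$|\bar\partial Y^N|\le CN|w|^{-N}x|\kappa(w)||\Phi'(z^*)|,\qquad|\nabla Y^N|\le CN|w|^{-N}|\Phi'(z^*)|.$$

Define a continuous function $u$ on $\mathbb C$ by setting $u=\Phi^N$ on $\overline\Omega$, $u=(2\gamma-1)Y^N$ on $\mathcal A$, and $u=0$ elsewhere. Then $|u|\le1$ in $G$. Changing variables from $z$ to $w$ and using the integral bound in (5), we get
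$$\int_{\mathcal A}\big(|\bar\partial u|^2+x|\nabla u|^2\big)dA\le C+CN^2\int_1^{R_0}(r-1)r^{-2N}dr\le C.\tag{17}$$

*Step 2: a polynomial approximation.* Put $b=B\circ\Phi$ on $\overline\Omega$ and $b(z)=B(\Phi(z^*))$ on $\mathcal A$. Then $|b|\asymp1$ and $\nabla b\in L^2(\mathcal A)$. Products involving $u$ or its derivatives are understood to vanish on $G\setminus\mathcal A$.

Let $T=B(\infty)z^N+\cdots$ be the polynomial part of $\Phi^Nb$ at infinity, and let $W=T-ub$. The function $W$ is continuous on $\mathbb C$ and locally Lipschitz off $L$, and its gradient is square integrable. Almost every line parallel to an axis meets $L$ in at most two points, so $W\in W^{1,2}_{\rm loc}(\mathbb C)$.

In $\Omega$, the function $W$ is holomorphic, and it is $O(1/z)$ at infinity. Its Jacobian $|\partial W|^2-|\bar\partial W|^2$ therefore has integral zero over $\mathbb C$. By (17),
$$\int_{\mathbb C}|\partial W|^2dA=\int_{\mathcal A}|\bar\partial(ub)|^2dA\le C.\tag{18}$$

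*Step 3: approximate orthogonality.* For $z\in\mathcal A$, (4) gives $d(z^*)\le|z^*-\Psi(w/|w|)|\le4x$. Hence $|z-\Psi(w/|w|)|\le Cx$. By the Hölder continuity of $h$ and $B$,
$$|hb-1/\bar b|\le C\big|h|b|^2-1\big|\le Cx^{\alpha}\le Cx^{1/2}.$$
In $G$ we have $T'=\partial W+u\,\partial b+b\,\partial u$. So (17) and (18) give
$$\big\|hT'-\partial(u/\bar b)\big\|\le C.$$

Let $q$ be a polynomial with $\deg q<n$. Since $|\Phi|=1$ on $L$, Green's formula gives
$$\int_G\bar q\,\partial(u/\bar b)\,dA=\frac i2\,\overline{\int_L\frac{q}{\Phi^Nb}\,dz}=0,$$
because the last integrand is holomorphic in $\Omega$, continuous up to $L$, and $O(z^{-2})$. Consequently
$$\Big|\int_GT'\bar q\,h\,dA\Big|\le C\|q\|\qquad(\deg q<n).$$

Now write $T'=NB(\infty)\lambda_n^{-1}Q_n+q$ with $\deg q<n$. By orthogonality, $\int_G|q|^2h\,dA=\int_GT'\bar qh\,dA$. Since $h\ge c$, it follows that $\|q\|\le C$.

*Step 4: the pointwise estimate.* For $|w|>1$ we have $T(\Psi(w))=w^NB(w)+W(\Psi(w))$. Differentiating,
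$$\frac{NB(\infty)}{\lambda_n}(Q_n\circ\Psi)\Psi'=Nw^nB+w^NB'+(W\circ\Psi)'-(q\circ\Psi)\Psi'.$$
Let $|w|=1+\delta$. Then $|B'(w)|\le C/\delta$. By (18), conformal invariance and the sub-mean value inequality, $|(W\circ\Psi)'(w)|\le C/\delta$. Lemma 6 bounds the last term by $C\sqrt{n/\delta}\,|w|^n$.

Dividing by $Nw^nB$ proves (15) on $|w|=1+\delta$. The maximum principle extends it to $|w|\ge1+\delta$. ∎

*Proof of Theorem 3.* For $n\ge4C_1^2$ take $\delta=4C_1^2/n$. By (7) and (15), for $|w|\ge1+\delta$,
$$nf_{\tau_{Q_n}}=\log\frac B{B(\infty)}-\log\Psi'+\log(1+E_n),\qquad|E_n|\le\tfrac12,$$
where all logarithms vanish at $\infty$. Each term on the right has imaginary part bounded independently of $n$. So $M_\delta\le C/n$, and Proposition 4 gives $D_n\le C/n$. For the remaining $n$, use $D_n\le1$.

By (15), $E_n(w)\to0$ for each fixed $|w|>1$. The first inequality of Proposition 4 therefore gives
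$$\liminf_{n\to\infty}nD_n\ge\frac1\pi\sup_{|w|>1}\Big|\arg\frac{B(w)}{\Psi'(w)}\Big|.$$
The right side vanishes only if $B/\Psi'$ is constant, and then $(h\circ\Psi)|\Psi'|^2$ is constant on the circle. If $h\equiv1$, then $B\equiv1$, so the right side vanishes only if $\Psi$ is affine, that is, only if $G$ is a disc. ∎

## 7. Further consequences

**The Erdős–Turán inequality of [2] with an explicit constant.** The quantity $\varepsilon$ in [2, Theorem 2] equals $\sup\operatorname{Re}f_\tau$. The Borel–Carathéodory inequality gives $M_\delta\le2\varepsilon/\delta$. Optimizing over $\delta$ in Proposition 4, we obtain
$$D[\tau-\mu]\le8\beta^{-2}\sqrt\varepsilon.$$

For Faber and Chebyshev polynomials [2, Examples 2 and 4], this inequality gives the rate $O(n^{-1/2})$. Both rates can be improved.

**Faber polynomials.** By (6), $F_n(\Psi(w))/w^n$ has positive real part for $|w|>1$. Hence $M\le\pi/(2n)$, and
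$$D[\tau_{F_n}-\mu]\le\frac{\pi}{2\beta^2n}.$$

**Chebyshev polynomials.** Let $T_n$ be the Chebyshev polynomial of $\overline G$. By the Hahn–Banach characterization of best approximation, $T_n$ is orthogonal to all polynomials of lower degree with respect to a probability measure supported where $|T_n|=\|T_n\|_{\overline G}$. Applying (2) to $T_n/\|T_n\|_{\overline G}$ gives
$$D[\tau_{T_n}-\mu]\le C\beta^{-2}\,\frac{\log^2n}{n}\qquad(n\ge2),$$
with an absolute constant $C$.
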